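\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\bintree}{2^{<\omega}}
\newcommand{\gdelta}{\mathbf{G}_\delta}
\newcommand{\har}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Degrees of reals and ideals of closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sabok and Zapletal on the degrees of reals added by forcing with a $\sigma$-ideal generated by closed sets, and of their 1-1 or constant dichotomy. It uses Baire category and one elementary fusion lemma. We also give direct proofs of their four theorems that transfer forcing properties from a $\sigma$-ideal to the $\sigma$-ideal generated by its closed members, with the properness and definability assumptions removed. Along the way we show that if the forcing for a $\sigma$-ideal generated by closed sets adds no Cohen reals, then it adds one continuous degree.
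\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a $\sigma$-ideal on a Polish space $X$. The Borel sets outside $I$, ordered by inclusion, form the forcing $P_I$. The closed members of $I$ generate a $\sigma$-ideal $I^*\subseteq I$, and $I$ is \textit{generated by closed sets} if $I=I^*$.

The Cohen, Sacks and Miller forcings all come from $\sigma$-ideals generated by closed sets. The first adds many degrees of reals and the other two add only one. Zapletal \cite{Z02} proved, under large cardinal and definability assumptions, that for such $\sigma$-ideals every new real generates either a Cohen extension or the whole extension. Sabok and Zapletal \cite{SZ} removed these assumptions and sharpened the conclusion, using the following notions.

\begin{definition}
Let $x$ and $y$ be points of uncountable Polish spaces in a generic extension of $V$. They have the same \textit{Borel degree} if some Borel isomorphism of the two spaces, coded in $V$, sends $x$ to $y$. They have the same \textit{continuous degree} if some homeomorphism between $\gdelta$ subsets of the spaces, coded in $V$, does so. The forcing $P_I$ \textit{adds one continuous degree} if every new real has the continuous degree of the generic point.
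\end{definition}

Our main purpose is a simple proof of their theorem \cite[Theorem 1.7]{SZ}. Statement numbers for \cite{SZ} refer to the preprint of January 2010.

\begin{theorem}[Sabok--Zapletal]\label{degrees}
Suppose $I$ is generated by closed sets. Every real in a $P_I$-extension lies in $V$, or has the Borel degree of a Cohen real over $V$, or has the Borel degree of the generic point.
\end{theorem}

\noindent In \cite{SZ} the second alternative reads ``a Cohen real''. The proof there takes this to mean Cohen generic in a perfect Polish space whose topology refines the usual one. Our wording gives this: restrict the Borel isomorphism to a comeager $\gdelta$ set on which it is continuous, and transport the topology. Some such convention is necessary, as one sees by replacing the odd bits of a Cohen real with zeros.

We also reprove the results of \cite{SZ} that connect $P_I$ with $P_{I^*}$. In the next three theorems $I$ is an arbitrary $\sigma$-ideal.

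\begin{theorem}\label{continuous}
If $P_I$ adds no Cohen reals, then $P_{I^*}$ adds one continuous degree and adds no Cohen reals.
\end{theorem}

\begin{theorem}\label{independent}
If $P_I$ adds no independent reals, then neither does $P_{I^*}$.
\end{theorem}

\begin{theorem}\label{measure}
If $P_I$ preserves outer Lebesgue measure, then so does $P_{I^*}$.
\end{theorem}

\noindent An $\baire$-bounding forcing adds no Cohen reals, so these contain \cite[Theorems 1.2--1.5]{SZ}. There $P_I$ is assumed proper, and in the last two theorems $I$ is also assumed $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$. The case $I=I^*$ of Theorem \ref{continuous} answers \cite[Question 7.4]{SZ} in the affirmative.

\begin{corollary}
For $I$ generated by closed sets, the following are equivalent:
\begin{itemize}
\item[(a)] $P_I$ adds no Cohen reals,
\item[(b)] every Borel function from a set in $P_I$ to $\baire$ is constant or a topological embedding on some subset in $P_I$,
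\item[(c)] every continuous function from a set in $P_I$ to $\baire$ is constant or 1-1 on some subset in $P_I$.
\end{itemize}
\end{corollary}

\noindent The equivalence of (a) and (c) is the Sabok--Zapletal dichotomy.

\medskip

The proof of Theorem \ref{degrees} in \cite{SZ} first makes a Borel function continuous and open. It does so with generic points over an elementary submodel, a collapse argument and a theorem of Sierpi\'nski, and then it builds two Luzin schemes. Pol and Zakrzewski \cite{PZ12} gave a classical proof of the dichotomy through a study of Borel maps with meager fibers. Their work on the subject relies on generalized Hurewicz systems, see \cite{PZ18}. Further refinements appear in \cite[Section 6.1.1]{KSZ}.

Our proof of Theorem \ref{degrees} constructs no open map and no tree of sets, and it does not use Solecki's covering theorem. It is enough that preimages of nowhere dense sets be nowhere dense, and the countable chain condition for category arranges this in a few lines. The set on which the function is 1-1 is the intersection of a single sequence of open sets, and injectivity is read off from the distance to a closed set. For Theorems \ref{continuous}--\ref{measure} we do use Solecki's theorem, but none of the tree forcings, Kat\v etov order or determinacy arguments of \cite{SZ}.

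Several ideas are borrowed. Positivity is checked by Baire category as in Solecki \cite{Sol}. Open sets with disjoint images that accumulate on a positive set occur in \cite[Section 7]{SZ} and \cite[Section 2]{PZ18}, and Proposition \ref{embedding} is a streamlined form of that construction. Pushing category forward to find a Cohen real goes back to \cite{Z02}. The closure of a graph is used, as a compact-valued map, in \cite{PZ18}. Approximating the generic point by a sequence of ground model objects is from \cite[Section 4]{SZ}. Other games for fusion in $P_I$ are studied in \cite{Sab}. We did not have the texts of \cite{PZ12} and \cite{KSZ} at hand, and describe them from memory and from the account in \cite{PZ18}. We therefore claim no priority for the strengthened statements.

\medskip

Section \ref{sec:fusion} contains the fusion argument and Section \ref{sec:borel} completes the proof of Theorem \ref{degrees}. Theorem \ref{continuous} and the Corollary are proved in Section \ref{sec:continuous}, and the remaining two theorems in Section \ref{sec:preservation}.

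\section{Notation}

We write $\overline A$ for the closure of $A$ and $f''A$ for its image under $f$. Sets outside $I$ are \textit{$I$-positive}. In the Polish space under discussion, $\langle U_n:n<\omega\rangle$ lists a base of nonempty open sets, each repeated infinitely often. Reals are taken in $\cantor$. This loses nothing, as $\cantor$ and $\baire$ embed into each other as $\gdelta$ sets.

We use the following standard facts.
\begin{itemize}
\item[(F1)] A Borel subset of a Polish space carries a finer Polish topology with the same Borel sets \cite[13.1]{Kec}.
\item[(F2)] A Borel map between Polish spaces has a continuous restriction to a dense $\gdelta$ set \cite[8.38]{Kec}.
\item[(F3)] $P_I$ adds a point $\dot g$ such that $B\Vdash\dot g\in A$ if and only if $B\setminus A\in I$, for all $B\in P_I$ and all Borel $A$ coded in $V$ \cite[Section 2.1]{Z08}.
\item[(F4)] If $I$ is generated by closed sets, then $P_I$ is proper. Hence, given a name $\dot x$ for a real, densely many conditions $B$ force $\dot x=f(\dot g)$ for some Borel $f:B\to\cantor$ \cite[Theorem 4.1.2 and Section 2.3]{Z08}.
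\end{itemize}

To show that a new point $x$ has the Borel degree of $y$, it suffices to find a Borel injection coded in $V$, defined on a Borel set, that sends $x$ to $y$. Indeed, split its domain into two uncountable Borel sets and keep the one containing $x$. That set and its image have uncountable Borel complements, which are Borel isomorphic \cite[15.1 and 15.6]{Kec}.

A nonempty closed set $F$ is \textit{$I$-perfect} if its nonempty relatively open subsets are $I$-positive. Closed members of $I$ then meet $F$ in relatively nowhere dense sets. Consequently,
\begin{equation}\label{baire}
\text{every subset of $F$ that is nonmeager in $F$ is $I^*$-positive.}
\end{equation}
If $A\ne\emptyset$ and $\overline{A\cap U}\notin I$ for each basic open $U$ meeting $A$, then $\overline A$ is $I$-perfect, by regularity of the space.

\section{Fusion}\label{sec:fusion}

In this section $I$ is any $\sigma$-ideal on a Polish space $X$, and $G$ is a dense $\gdelta$ subset of $X$.

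Given a nonempty open set $O_0$, consider the following game. In round $n$, Player I plays a nonempty open set $W_n\subseteq O_n$. Player II answers with an $I$-positive set $B_n\subseteq W_n$ and an open set $O_{n+1}\subseteq O_n$ such that
$$B_0\cup\dots\cup B_n\subseteq\overline{O_{n+1}}.$$

\begin{lemma}\label{fusion}
Player I has a strategy under which $G\cap\bigcap_n O_n\notin I^*$ in every infinite run.
\end{lemma}

\begin{proof}
Write $G=\bigcap_n G_n$ with $G_n$ open and decreasing. Player I plays $W_n=U_n\cap O_n\cap G_n$ if this set is nonempty, and $W_n=O_n$ otherwise.

The closed set $F=\bigcap_n\overline{O_n}$ contains every $B_n$. Suppose a basic open set $U$ meets $F$, and let $m<\omega$. Take $n\geq m$ with $U_n=U$. Since $U$ meets $O_n$ and $G_n$ is dense, $W_n=U\cap O_n\cap G_n$. So $F\cap U\cap O_m\cap G_m$ contains the $I$-positive set $B_n$. Thus $F$ is $I$-perfect and each $F\cap O_m\cap G_m$ is dense and open in $F$. Now apply \eqref{baire}.
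\end{proof}

\begin{definition}
Let $f$ be a continuous map from $X$ to a metric space. A closed subset $N$ of that space is \textit{$f$-thin} if $f^{-1}(N)$ is nowhere dense in $X$.
\end{definition}

\begin{proposition}\label{embedding}
Let $f$ be as above. Suppose that for every nonempty open $W\subseteq X$ there is an $f$-thin set $N$ with $W\cap f^{-1}(N)\notin I$. Then $f$ is a topological embedding on an $I^*$-positive $\gdelta$ subset of $G$.
\end{proposition}

\begin{proof}
Let $O_0=X$. We play as Player II against the strategy of Lemma \ref{fusion}. In round $n$ choose an $f$-thin set $N_n$ such that $B_n=W_n\cap f^{-1}(N_n)\notin I$, and put
$$A=B_0\cup\dots\cup B_n,\qquad N=N_0\cup\dots\cup N_n,\qquad \rho(x)=\dist(f(x),N).$$
Then $A\subseteq\overline{O_n}$, the continuous function $\rho$ vanishes on $A$, and its zero set is nowhere dense.

List the basic open sets meeting $A$ as $\langle V_k:k<\omega\rangle$, and put $r_0=1$. Given $r_k>0$, the open set $V_k\cap\{\rho<r_k\}$ meets $A$, so it meets $O_n$, so it contains a point $x_k\in O_n$ with $\rho(x_k)>0$. Put $r_{k+1}=\rho(x_k)/2$ and choose an open neighborhood $D_k$ of $x_k$, of diameter less than $2^{-n}$, with
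$$D_k\subseteq V_k\cap O_n\cap\{r_{k+1}<\rho<r_k\}.$$
The set $O_{n+1}=\bigcup_k D_k$ meets every $V_k$, so it is a legal move.

By Lemma \ref{fusion}, $C=G\cap\bigcap_n O_n$ is $I^*$-positive. Fix $x\in C$ and a round $n$, and let $D_k$ be the set from that round which contains $x$. Then
$$\Omega=\{y:r_{k+1}<\dist(y,N)<r_k\}$$
is a neighborhood of $f(x)$. The intervals $(r_{j+1},r_j)$ are pairwise disjoint, so $C\cap f^{-1}(\Omega)$ is contained in $D_k$ and has diameter less than $2^{-n}$. As $n$ is arbitrary, $f\har C$ is 1-1 and its inverse is continuous.
\end{proof}

\section{Borel degrees}\label{sec:borel}

Theorem \ref{degrees} follows from a statement about Borel functions, whose proof uses no forcing.

\begin{proposition}\label{trichotomy}
Suppose $I$ is generated by closed sets, $B\in P_I$, and $f:B\to\cantor$ is Borel. There is $C\subseteq B$ in $P_I$ such that one of the following holds:
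\begin{itemize}
\item[(i)] $f$ is constant on $C$,
\item[(ii)] $f$ is 1-1 on $C$,
\item[(iii)] there is a Borel injection $h$ from a Borel superset of $f''C$ into a Cantor set $Z$ such that $C\cap(h\circ f)^{-1}(N)\in I$ for every closed nowhere dense $N\subseteq Z$.
\end{itemize}
\end{proposition}

\begin{proof}
The ideal remains generated by closed sets in a subspace and in a finer topology. So, applying (F1) and deleting the basic open sets that belong to $I$, we may assume that $B=X$ and that $X$ is $I$-perfect. By \eqref{baire}, nonmeager sets are $I$-positive. Write $\subseteq^*$ for inclusion modulo meager sets.

For each $n$, consider the Borel sets $E\subseteq\cantor$ with $U_n\subseteq^* f^{-1}(E)$. They are closed under countable intersections, and there is no strictly $\subseteq^*$-decreasing $\omega_1$-sequence of Borel subsets of $X$. So one of them, $E_n$, has the $\subseteq^*$-least preimage. Define a Borel injection $h:\cantor\to\cantor\times\mathcal P(\omega)$ by
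$$h(y)=(y,\{n:y\in E_n\}).$$
By (F2) there is a dense $\gdelta$ set $G$ such that $\varphi=(h\circ f)\har G$ is continuous. Let $Z$ be the closure of $\varphi''G$.

\begin{claim}
Every closed nowhere dense subset $N$ of $Z$ is $\varphi$-thin.
\end{claim}

Otherwise $\varphi^{-1}(N)$ contains some $U_n\cap G$. Then $h^{-1}(N)$ is one of the sets considered for $n$, so $f^{-1}(E_n)\subseteq^*\varphi^{-1}(N)$. The clopen subset $K=\{(y,a)\in Z:n\in a\}$ of $Z$ has preimage $G\cap f^{-1}(E_n)$ under $\varphi$, so it is nonempty. Hence $K\setminus N$ is nonempty and open in $Z$. Then $\varphi^{-1}(K\setminus N)$ is nonempty and open in $G$. But this set is meager, which contradicts the Baire category theorem and proves the claim.

If $Z$ has an isolated point, its preimage under $\varphi$ witnesses (i). Otherwise $Z$ is a Cantor set. If some nonempty relatively open $W\subseteq G$ has $W\cap\varphi^{-1}(N)\in I$ for all closed nowhere dense $N\subseteq Z$, then $W$ and $h\har h^{-1}(Z)$ witness (iii). If no $W$ does, then by the Claim we can apply Proposition \ref{embedding} to the Polish space $G$, the restriction of $I$ to $G$, and $\varphi$. It gives $C\in P_I$ on which $\varphi$, and hence $f$, is 1-1.
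\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
By (F4), it suffices to consider a name $f(\dot g)$ below a condition $B$, where $f:B\to\cantor$ is Borel, and to find a stronger condition forcing the conclusion. Take $C$ from Proposition \ref{trichotomy}. In case (i) it forces $f(\dot g)\in V$. In case (ii) it forces that $f(\dot g)$, if new, has the Borel degree of $\dot g$. In case (iii) it forces, by (F3), that $h(f(\dot g))$ is a Cohen generic point of $Z$, so $f(\dot g)$ has the Borel degree of a Cohen real.
\end{proof}

\section{Continuous degrees}\label{sec:continuous}

From now on the topology of $X$ matters, and we use Solecki's theorem \cite[Theorem 1]{Sol} in place of (F1). It says that every analytic $I^*$-positive set contains an $I^*$-positive $\gdelta$ set.

\begin{lemma}\label{solecki}
Let $B\in P_{I^*}$ and let $f$ be a Borel map from $B$ to a Polish space. There is a $\gdelta$ set $G\subseteq B$ such that $\overline G$ is $I$-perfect and $f\har G$ is continuous. In particular, $G\in P_{I^*}$.
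\end{lemma}

\begin{proof}
Take an $I^*$-positive $\gdelta$ subset of $B$ and delete its relatively open subsets that belong to $I^*$. In the remaining $\gdelta$ set $H$, every nonempty relatively open set has $I$-positive closure, so $\overline H$ is $I$-perfect. Apply (F2) to $f\har H$. The last assertion follows from \eqref{baire}.
\end{proof}

The next lemma lets us assume that $f$ is continuous on the whole space.

\begin{lemma}\label{graph}
Let $B\in P_{I^*}$ and let $f:B\to\cantor$ be Borel. There are a Polish space $\Gamma$ with a $\sigma$-ideal $J$, a dense $\gdelta$ set $H\subseteq\Gamma$, and a topological embedding $\pi:H\to B$ such that
\begin{itemize}
\item $\Gamma$ is $J$-perfect and $P_J$ is equivalent to $P_I$ below a condition,
\item $f\circ\pi$ extends continuously to $\Gamma$,
\item $\pi$ sends $J^*$-positive sets to $I^*$-positive sets.
\end{itemize}
\end{lemma}

\begin{proof}
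Take $G$ from Lemma \ref{solecki}. Let $H$ be the graph of $f\har G$, let $\Gamma$ be its closure in $X\times\cantor$, and let $\pi$ be the first projection. It maps $H$ homeomorphically onto $G$, so $H$ is $\gdelta$. The second projection extends $f\circ\pi$.

By compactness of $\cantor$, we have $\pi''\Gamma=\overline G$, and taking the lexicographically least point of each section gives a Borel map $s:\overline G\to\Gamma$ with $\pi(s(x))=x$. Put $J=\{A\subseteq\Gamma:s^{-1}(A)\in I\}$. Then $P_J$ is equivalent to $P_I$ below $\overline G$. Preimages under $\pi$ of closed sets in $I$ are closed sets in $J$, which gives the last item.

An open set meeting $\Gamma$ contains a set $U\times K$, where $U$ is open and meets $G$, $K$ is clopen, and $f''(U\cap G)\subseteq K$. All points of $\Gamma$ above $U$ lie in $U\times K$, so $s^{-1}(U\times K)=U\cap\overline G\notin I$. Thus $\Gamma$ is $J$-perfect.
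\end{proof}

To verify the hypothesis of Proposition \ref{embedding}, we decode a Cohen real from any real that avoids the thin sets. For distinct $u,v\in\cantor$, let $\Delta(u,v)$ be the first place where they differ.

\begin{lemma}\label{cohen}
Let $f:X\to\cantor$ be continuous and not constant on any nonempty open set. If a real $y$ in a generic extension avoids all $f$-thin sets coded in $V$, then the extension contains a Cohen real over $V$.
\end{lemma}

\begin{proof}
The sets $f''U_n$ have no isolated points. Choose distinct points $y_n\in f''U_n$. Each set $\{\Delta(v,y_n):v\in f''U_n,\ v\ne y_n\}$ is infinite, so we can fix $e_n:\omega\to\bintree$ taking every value infinitely often on it. For $v\notin\{y_0,\dots,y_{n-1}\}$ put
$$c_n(v)=e_0(\Delta(v,y_0))^\smallfrown\cdots{}^\smallfrown e_{n-1}(\Delta(v,y_{n-1})).$$
The function $c_n$ is locally constant on its open domain.

For a dense set $D\subseteq\bintree$, the set $\Omega_D=\bigcup_n c_n^{-1}(D)$ is open. It meets each $f''U_n$. To see this, choose $t$ with $c_n(y_n)^\smallfrown t\in D$. Then choose $v\in f''U_n\setminus\{y_n\}$ with $e_n(\Delta(v,y_n))=t$, so close to $y_n$ that $c_n(v)=c_n(y_n)$. We get $c_{n+1}(v)\in D$.

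So the complement of $\Omega_D$ is $f$-thin, and so is each $\{y_n\}$. Therefore all $c_n(y)$ are defined, and $\bigcup_n c_n(y)$ has an initial segment in every dense set $D\in V$.
\end{proof}

\begin{proposition}\label{constant}
Suppose $P_I$ adds no Cohen reals. Every Borel map from a set $B\in P_{I^*}$ to $\cantor$ is constant or a topological embedding on an $I^*$-positive $\gdelta$ subset of $B$.
\end{proposition}

\begin{proof}
By Lemma \ref{graph} we may assume that $X$ is $I$-perfect, $B$ is a dense $\gdelta$ set, and the map $f$ is defined and continuous on $X$. If $f$ is constant on a nonempty open set $U$, then $U\cap B$ works by \eqref{baire}. Otherwise, by Lemma \ref{cohen}, no nonempty open set $W$ forces in $P_I$ that $f(\dot g)$ avoids all $f$-thin sets from $V$. By (F3), this is the hypothesis of Proposition \ref{embedding}.
\end{proof}

\begin{proof}[Proof of the Corollary]
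Proposition \ref{constant} shows that (a) implies (b), and (b) implies (c). Note that (c) also follows from (a) directly by Proposition \ref{trichotomy}.

Assume (c), and suppose that $B$ forces $(f_0(\dot g),f_1(\dot g))$ to be a Cohen generic point of $\cantor\times\cantor$. By (F4) and Lemma \ref{solecki}, we may take $f_0$ and $f_1$ continuous on $B$. Let $C\subseteq B$ be a condition on which $f_0$ is constant or 1-1. The analytic set $\{(f_0(x),f_1(x)):x\in C\}$ either lies in one vertical line or has at most one point on each. By the Kuratowski--Ulam theorem it is meager. So $C$ forces the Cohen point into a meager set coded in $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
A topological embedding of a $\gdelta$ set into $\cantor$ has $\gdelta$ range. So Proposition \ref{constant} and (F4) show that $P_{I^*}$ adds one continuous degree. The proposition also gives (b) of the Corollary for $I^*$, so $P_{I^*}$ adds no Cohen reals.
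\end{proof}

\section{Independent reals and outer measure}\label{sec:preservation}

A real $y\in\cantor$ is \textit{independent} over $V$ if it is not constant on any infinite subset of $\omega$ from $V$.

\begin{proof}[Proof of Theorem \ref{independent}]
By (F4) and Lemma \ref{graph}, we may assume that $X$ is $I$-perfect, $G$ is a dense $\gdelta$ set, and $f:X\to\cantor$ is continuous. We must find an infinite $a\subseteq\omega$ and $i<2$ such that $\{x\in G:f(x)\har a\equiv i\}\notin I^*$.

For a nonempty open $W$ and an infinite $b\subseteq\omega$, call $(W,b)$ \textit{$i$-good} if $\{x\in W:f(x)\har c\equiv i\}\notin I$ for some infinite $c\subseteq b$. Every pair is $0$-good or $1$-good. Otherwise $W$ would force in $P_I$ that $f(\dot g)$, composed with the enumeration of $b$, is independent. If a pair is not $0$-good, then neither is any coordinatewise smaller pair. Hence there are $i$ and $(O_0,b_0)$ such that all pairs below $(O_0,b_0)$ are $i$-good.

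Play against the strategy of Lemma \ref{fusion}, starting from $O_0$. In round $n$ choose an infinite $b_{n+1}\subseteq b_n$ such that
$$B_n=\{x\in W_n:f(x)\har b_{n+1}\equiv i\}\notin I.$$
Pick $k_n\in b_{n+1}$ with $k_n\geq n$, and put $O_{n+1}=\{x\in O_n:f(x)(k_n)=i\}$. This open set contains $B_j$ for each $j\leq n$, since $B_j\subseteq O_j$ and $k_j,\dots,k_n\in b_{j+1}$. So the move is legal, and $a=\{k_n:n<\omega\}$ is as required.
\end{proof}

Let $\mu$ be the outer Lebesgue measure on $\cantor$. A forcing \textit{preserves} it if every set $Z\subseteq\cantor$ from $V$ has the same outer measure in every generic extension. The last proof needs no fusion.

\begin{proof}[Proof of Theorem \ref{measure}]
Suppose that $\mu(Z)>\eps$ and that $B\in P_{I^*}$ forces $\dot O$ to be an open set of measure at most $\eps$. We find $z\in Z$ and a stronger condition forcing $z\notin\dot O$.

By (F4), after shrinking $B$, there is a Borel map $f:B\to\mathcal P(\bintree)$ such that the sets $O(x)=\bigcup_{t\in f(x)}[t]$ have measure at most $\eps$ and $B\Vdash\dot O=O(\dot g)$. Take $G$ from Lemma \ref{solecki} for the map $x\mapsto(f(x),\mu(O(x)))$. For $d\in G$ we have
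\begin{equation}\label{close}
\mu(O(x)\setminus O(d))\to0\quad\text{as $x\to d$ in $G$.}
\end{equation}
Indeed, finitely many $[t]$ with $t\in f(d)$ cover $O(d)$ up to arbitrarily small measure, these $t$ belong to $f(x)$ for $x$ near $d$, and $\mu(O(x))\to\mu(O(d))$.

Fix a countable dense set $D\subseteq G$, and for $z\in\cantor$ put $D_z=\{d\in D:z\notin O(d)\}$.

\begin{claim}
If $d\in D$ and $U$ is a basic open neighborhood of $d$, then
$$Y_{d,U}=\{z\in\cantor\setminus O(d):\overline{D_z\cap U}\in I\}$$
is null.
\end{claim}

Suppose $\mu(Y_{d,U})>\delta>0$. By \eqref{close}, there is an open $W$ with $d\in W\subseteq U$ such that $\mu(O(x)\setminus O(d))\leq\delta$ for all $x\in D\cap W$. Force with $P_I$ below the condition $W\cap\overline G$. In the extension, choose points $d_k\in D\cap W$ converging to the generic point $g$. By Fatou's lemma, $\liminf_k(O(d_k)\setminus O(d))$ has measure at most $\delta$. Since $P_I$ preserves outer measure, some $z\in Y_{d,U}$ lies outside this set. Then $d_k\in D_z$ for infinitely many $k$. So $g$ belongs to $\overline{D_z\cap U}$, a ground model closed set in $I$. This contradicts (F3) and proves the claim.

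Now fix $d_0\in D$. As $\mu(Z)>\eps$, there is $z\in Z\setminus O(d_0)$ outside all the countably many sets $Y_{d,U}$. Then $D_z\neq\emptyset$, and $\overline{D_z\cap U}\notin I$ whenever a basic open set $U$ meets $D_z$. So $\overline{D_z}$ is $I$-perfect, and its dense $\gdelta$ subset $C=G\cap\overline{D_z}$ belongs to $P_{I^*}$ by \eqref{baire}. The set $\{x\in G:z\notin O(x)\}$ is closed in $G$ and contains $D_z$, so it contains $C$. Therefore $C\Vdash z\notin\dot O$.
\end{proof}

\end{document}
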